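\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{proposition}{Proposition}
\newtheorem*{PWconj}{Conjecture (Petersen-Wilhelm)}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title[Submersions from Eschenburg and Bazaikin spaces]{A note on submersions from Eschenburg and Bazaikin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R05, 57R19, 53C20}

\begin{document}

\begin{abstract}
Gonz\'alez-\'Alvaro and Radeschi proved that a nonconstant submersion from a closed manifold with the homotopy type of an Eschenburg (resp.\ Bazaikin) space has a base of dimension at least $4$ (resp.\ $8$). We give a short proof by classical homotopy theory, with no minimal models and without the classification results of Smale and Wall. The two hardest cases are settled together, by one relation in the cohomology of the loop space of an odd sphere.
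\end{abstract}

\maketitle

\section{Introduction}

Riemannian submersions are a basic source of manifolds with positive sectional curvature, and it is natural to ask how large their fibers can be. For a long time the expected answer was the following.

\begin{PWconj}
The fibers of a nonconstant Riemannian submersion from a closed, positively curved manifold have smaller dimension than the base.
\end{PWconj}

Recent preprints give counterexamples on $\sph^2\times\sph^2$ \cite{CGS,LP} and on other products of spheres \cite{CGLPS}. For the older examples of positive curvature, on the other hand, the inequality holds for topological reasons. Amann and Kennard \cite{AK} proved it for fibrations of simply connected closed manifolds whose total space has singly generated rational cohomology, or is rationally one of the even-dimensional examples known at the time. Two infinite families were left open:

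\begin{itemize}
\item the $7$-dimensional Eschenburg spaces \cite{Esc}, which are quotients of $\SU(3)$ by free circle actions;
\item the $13$-dimensional Bazaikin spaces \cite{Baz}, which are quotients of $\SU(6)/\Sp(3)=\SU(5)/\Sp(2)$ by free circle actions.
\end{itemize}

Gonz\'alez-\'Alvaro and Radeschi \cite{GR} dealt with these families, and so completed the verification for the examples known in 2017. We give a simpler proof of their two theorems. Manifolds are smooth, submersions need not be Riemannian, and the map to a point is of course excluded.

\begin{maintheorem}\label{T:Eschenburg}
A compact $7$-manifold with the homotopy type of an Eschenburg space admits no submersion to a manifold $X$ with $1\leq\dim X\leq 3$.
\end{maintheorem}

\begin{maintheorem}\label{T:Bazaikin}
A compact $13$-manifold with the homotopy type of a Bazaikin space admits no submersion to a manifold $X$ with $1\leq\dim X\leq 7$.
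\end{maintheorem}

Neither bound can be raised, since the Aloff-Wallach spaces fiber over $\CP^2$ and the $13$-dimensional Berger space fibers over $\CP^4$.

The proof in \cite{GR} has two parts. The first reduces to the bases $\sph^2$ and $\CP^2$. It uses minimal models, the rational dichotomy and the Friedlander-Halperin dimension formula, and runs through the list of rationally elliptic types of dimension at most $7$. The second part passes to circle bundles, obtaining fibrations over $\sph^3$ and $\sph^5$. Their fibers are shown to be spheres, by Smale's classification of spin $5$-manifolds in one case and by Wall's work on highly connected manifolds in the other. This contradicts the vanishing of $\pi_4$ and $\pi_8$, respectively.

We take from \cite{GR} the passage to circle bundles and the final appeal to $\pi_4$ and $\pi_8$, but we use none of its propositions and we never identify a fiber. We show instead that for \emph{every continuous map}
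\[
\SU(3)\to\sph^3\qquad\text{or}\qquad \SU(6)/\Sp(3)\to\sph^5,
\]
the homotopy fiber has homology in infinitely many degrees. One Mayer-Vietoris argument covers both cases (Proposition \ref{P:degree}), and Theorem \ref{T:Eschenburg} follows at once. For Theorem \ref{T:Bazaikin} we also observe that $\pi_3$ of the base is finite. Poincar\'e duality and the Wang sequence then take the place of the list of elliptic types.

Arguments of this kind have a long history. Proposition \ref{P:Wang} is a standard use of the Wang sequence \cite{Se1}, and its second part is a form of Gottlieb's theorem on evaluation subgroups in even degrees \cite{Got}. Proposition \ref{P:degree} is in the spirit of Browder's work on fiberings of spheres \cite{Bro}, and it can also be deduced from Weingram's incompressibility theorem \cite{Wei}. We do not need that theorem: our spaces become suspensions once the top cell is removed, and this allows a direct proof. The suspension structure is classical for $\SU(3)$, and it is used for Bazaikin spaces in \cite{FS}.

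Section \ref{S:prelim} lists the facts that we quote and proves two elementary statements about fibrations. Section \ref{S:Eschenburg} contains the loop space argument and the proof of Theorem \ref{T:Eschenburg}, and Section \ref{S:Bazaikin} the proof of Theorem \ref{T:Bazaikin}.

\section{Basics on fibrations}\label{S:prelim}

\subsection{Classical results}\label{SS:classical}
Besides Poincar\'e duality and the usual exact and spectral sequences, we use the following facts (see \cite{Hat,Wh}, and \cite{Se2} for the third).

\begin{itemize}
\item (Freudenthal) The suspension $\pi_{2m-1}(\sph^m)\to\pi_{2m}(\sph^{m+1})$ is onto.
\item (Hurewicz, Whitehead) If $E$ is simply connected, then $\pi_3(E)\to H_3(E,\ZZ)$ is onto. A simply connected CW-complex with the integral homology of a sphere is homotopy equivalent to that sphere.
\item (Serre) Suppose that a map of simply connected spaces is bijective on $\pi_i\otimes\QQ$ for $i<k$ and onto for $i=k$. Then it is bijective on $H^i(-,\QQ)$ for $i<k$ and injective for $i=k$.
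\item For even $m\geq2$, the group $H^*(\Omega\sph^{m+1},\ZZ)$ is free, with one generator $\gamma_j$ in each degree $jm$, $j\geq0$, and
\begin{equation}\label{E:square}
\gamma_1^2=2\gamma_2.
\end{equation}
\item $\pi_4(\sph^3)=\ZZ_2$ and $\pi_8(\sph^5)=\ZZ_{24}$.
\end{itemize}

\subsection{The two circle bundles}\label{SS:bundles}
The group $\SU(3)$ is an $\sph^3$-bundle over $\sph^5$, and $\pi_4(\SU(3))=0$ by \cite{Bott}. The space $\SU(6)/\Sp(3)$ is an $\sph^5$-bundle over $\sph^9$ with $\pi_8=0$, and every Bazaikin space has $H^5(-,\QQ)=0$; see Sections 1 and 2 of \cite{FZ}.

Let $M$ be a manifold as in Theorem \ref{T:Eschenburg} or \ref{T:Bazaikin}, and put $m=2$ or $m=4$ accordingly. Then $M$ is simply connected, and it is closed because its top homology group is nonzero. Pull back the defining circle bundle of the Eschenburg or Bazaikin space along a smooth homotopy equivalence. This gives a principal circle bundle $P\to M$, with $P$ homotopy equivalent to $\SU(3)$ or to $\SU(6)/\Sp(3)$. With the usual cell structure of a sphere bundle over a sphere, we have
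\begin{equation}\label{E:P}
P\simeq\sph^{m+1}\cup e^{2m+1}\cup e^{3m+2},\qquad \pi_{2m}(P)=0.
\end{equation}
In particular $P$ is $m$-connected.

\subsection{Submersions and bounded maps}\label{SS:bounded}
A submersion from $M$ to a connected manifold $X$ lifts to the universal cover of $X$. The lift is onto, since its image is open and compact. So we may and will assume that \emph{the base $X$ is closed and simply connected}. By Ehresmann's theorem, $M\to X$ and the composite $P\to M\to X$ are then fiber bundles, and their fibers are connected.

Let $f:E\to Y$ be a map from a path connected space to a simply connected one, and let $F$ be its homotopy fiber, which is path connected. We call $f$ \emph{bounded} if $H_i(F,\ZZ)=0$ for all large $i$. The homology and cohomology of $F$ with any coefficients then vanish in large degrees. Boundedness is preserved by composing with homotopy equivalences on either side. A fibration whose fiber is a manifold, compact or not, is bounded.

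\begin{proposition}\label{P:lift}
Let $M\to X$ be a submersion, and let $Y\to X$ be a principal circle bundle with $Y$ simply connected. Then there is a bounded map $P\to Y$.
\end{proposition}

\begin{proof}
Write $q:P\to X$ for the composite bundle. Since $H^2(P,\ZZ)=0$, the circle bundle $q^*Y\to P$ is trivial. The map
\[
P\times\RR\longrightarrow P\times S^1\cong q^*Y\longrightarrow Y
\]
is a covering followed by a fiber bundle. Hence it is a fibration, and its fiber is a manifold covering the fiber of $q$. Finally, $P\times\RR\simeq P$.
\end{proof}

\subsection{Bounded maps to rational spheres}
The next statement is needed only for Theorem \ref{T:Bazaikin}.

\begin{proposition}\label{P:Wang}
Let $f:E\to Y$ be bounded, where $Y$ is simply connected and has the rational homology of $\sph^n$, $n\geq2$. Then:
\begin{enumerate}[a.]
\item $H^{j(n-1)+1}(E,\QQ)\neq0$ for some $j\geq1$.
\item If $n$ is odd, $f^*:H^n(Y,\QQ)\to H^n(E,\QQ)$ is nonzero.
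\end{enumerate}
\end{proposition}

\begin{proof}
The rational Serre spectral sequence of $F\to E\to Y$ has two nonzero columns. For each $j\geq1$ it gives the exact Wang sequence
\[
H^{j(n-1)}(F,\QQ)\stackrel{\theta}{\longrightarrow}H^{(j-1)(n-1)}(F,\QQ)\longrightarrow H^{j(n-1)+1}(E,\QQ),
\]
where $\theta$ is the differential $d_n$. For $j=1$ the second map is $f^*$, under the identification $H^0(F,\QQ)=H^n(Y,\QQ)$.

a. If the group on the right vanishes for all $j\geq1$, each of these maps $\theta$ is onto. By induction $H^{j(n-1)}(F,\QQ)\neq0$ for all $j$, and $f$ is not bounded.

b. If $f^*=0$, there is a class $u$ of even degree $n-1$ with $\theta(u)=1$. The Leibniz rule gives $\theta(u^j)=ju^{j-1}$. By induction $u^j\neq0$ for all $j$, and again $f$ is not bounded.
\end{proof}

\section{Submersions from Eschenburg spaces}\label{S:Eschenburg}

Both theorems rest on the following proposition, which we apply here with $m=2$ and in the next section with $m=4$.

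\begin{proposition}\label{P:degree}
Let $m\geq2$ be even, and let $W=\sph^{m+1}\cup e^{2m+1}\cup e^{3m+2}$ be a CW-complex. Every bounded map $f:W\to\sph^{m+1}$ has degree $\pm1$ on $\sph^{m+1}\subset W$. In particular, it is onto on all homotopy groups.
\end{proposition}

\begin{proof}
Let $r$ be the degree, and suppose that some prime $p$ divides $r$ (this includes the case $r=0$). By Freudenthal's theorem the attaching map of $e^{2m+1}$ is homotopic to a suspension, so we may assume that
\[
W=\Sigma K\cup e^{3m+2},\qquad K=\sph^m\cup e^{2m}.
\]
Put $\Omega=\Omega\sph^{m+1}$, and let $g:K\to\Omega$ be the adjoint of $f|_{\Sigma K}$.

We first show that $g$ vanishes on reduced homology mod $p$. The restriction $g|_{\sph^m}$ is $r$ times a generator of $\pi_m(\Omega)=H_m(\Omega,\ZZ)$, so $g^*\gamma_1=rx$ for a generator $x$ of $H^m(K,\ZZ)$. By \eqref{E:square},
\[
2\,g^*\gamma_2=r^2x^2\qquad\text{in }H^{2m}(K,\ZZ)\cong\ZZ.
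\]
Thus $p^2$ divides $2\,g^*\gamma_2$, and therefore $p$ divides $g^*\gamma_2$, also when $p=2$. Since $p$ divides $g^*\gamma_1$ as well, the assertion follows. From now on, homology has coefficients in $\ZZ_p$.

Let $F\to W$ be the pull-back by $f$ of the path fibration of $\sph^{m+1}$. Its total space is the homotopy fiber of $f$, and its fiber is $\Omega$. Let $F_0\subset F$ be the part over $\Sigma K$. The fibration is fiber homotopy trivial over each of the two cones of $\Sigma K$. Over a point $a$ of their intersection $K$, the two trivializations differ by multiplication with the loop $g(a)$. So we have the Mayer-Vietoris sequence (cf.\ \cite[Chapter VII]{Wh})
\[
H_i(K\times\Omega)\xrightarrow{\ (\pr_*,\,\mu_*)\ }H_i(\Omega)\oplus H_i(\Omega)\longrightarrow H_i(F_0),
\]
where $\pr(a,\omega)=\omega$ and $\mu(a,\omega)=g(a)\cdot\omega$. As $g$ induces the same homomorphism as the constant map, the K\"unneth formula gives $\mu_*=\pr_*$. The image of the first arrow is therefore the diagonal, and $H_i(\Omega)$ injects into $H_i(F_0)$.

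It remains to attach the top cell. Excision and triviality over a disk give
\[
H_{i+1}(F,F_0)\cong H_{i+1}\big(D^{3m+2}\times\Omega,\ \sph^{3m+1}\times\Omega\big)\cong H_{i-3m-1}(\Omega).
\]
For even $i$ this group is zero, because $\Omega$ has no homology in odd degrees. Hence $H_i(F_0)$ injects into $H_i(F)$ for even $i$. Altogether $H_{jm}(F)$ contains $H_{jm}(\Omega)=\ZZ_p$ for every $j$, so $f$ is not bounded.

This proves that $r=\pm1$. Then $f|_{\sph^{m+1}}$ is a homotopy equivalence, which gives the last statement.
\end{proof}

\subsection*{Proof of Theorem \ref{T:Eschenburg}}
Let $M\to X$ be a submersion, with $X$ closed, simply connected and of dimension between $1$ and $3$. Then either $X=\sph^2$ or, by Poincar\'e duality, $X\simeq\sph^3$. In both cases there is a bounded map $P\to\sph^3$. In the first we apply Proposition \ref{P:lift} to the Hopf bundle, and in the second we take $P\to M\to X$. By \eqref{E:P} and Proposition \ref{P:degree}, the group $\pi_4(P)=0$ maps onto $\pi_4(\sph^3)=\ZZ_2$, which is absurd. \qed

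\section{Submersions from Bazaikin spaces}\label{S:Bazaikin}

To repeat this argument in dimension $13$, we need a homotopy $5$-sphere over the base. Throughout this section $M$ is as in Theorem \ref{T:Bazaikin}. By Section \ref{SS:bundles},
\[
\pi_3(M)=\pi_3(P)=0,\qquad H^5(M,\QQ)=0,
\]
and the reduced cohomology of $P$ lies in degrees $5$, $9$ and $14$. None of $4$, $8$, $13$ is a multiple of $3$, $5$ or $6$, so Proposition \ref{P:Wang}a shows:
\begin{itemize}
\item[$(*)$] There is no bounded map from $P$ to a simply connected rational homology sphere of dimension $4$, $6$ or $7$.
\end{itemize}

\begin{proposition}\label{P:base}
Let $M\to X$ be a submersion onto a closed, simply connected manifold of dimension $n$, where $1\leq n\leq7$. Then $n=4$, and there is a principal circle bundle $Y\to X$ with $Y\simeq\sph^5$.
\end{proposition}

\begin{proof}
We begin by showing that $\pi_3(X)\otimes\QQ=0$. Given $\alpha:\sph^3\to X$, let $E$ be the universal cover of the total space of the pull-back bundle $\alpha^*M\to\sph^3$. The projection $E\to\sph^3$ is a fibration whose fiber is a manifold, so by Proposition \ref{P:Wang}b it is nonzero on $H_3(-,\ZZ)$. Since $\pi_3(E)\to H_3(E,\ZZ)$ is onto, some map $\sph^3\to E$ projects to a map $\sph^3\to\sph^3$ of degree $d\neq0$. Then $d[\alpha]$ lifts to $\pi_3(M)=0$, and so $d[\alpha]=0$.

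Write $b_i$ for the Betti numbers of $X$. A basis of $H^2(X,\ZZ)$ defines a map $X\to(\CP^\infty)^{b_2}$. By the previous paragraph it is bijective on $\pi_i\otimes\QQ$ for $i\leq3$, and it is trivially onto for $i=4$. By Serre's theorem it is bijective on $H^3(-,\QQ)$ and injective on $H^4(-,\QQ)$. Thus every nonzero class in $H^2(X,\QQ)$ has nonzero square, and
\begin{equation}\label{E:Betti}
b_1=b_3=0,\qquad b_4\geq\tfrac12\,b_2(b_2+1).
\end{equation}

Suppose that $b_2=0$. By Poincar\'e duality $X$ is then a rational homology sphere with $4\leq n\leq7$, and $(*)$, applied to $P\to X$, leaves only $n=5$. But then Proposition \ref{P:Wang}b, applied to $M\to X$, contradicts $H^5(M,\QQ)=0$.

Hence $b_2\geq1$, and so $b_{n-4}=b_4>0$. By \eqref{E:Betti}, either $n=4$ and $b_4=1$, or $n=6$ and $b_4=b_2$. In both cases the inequality in \eqref{E:Betti} forces $b_2=1$. Let $Y\to X$ be the circle bundle whose Euler class $e$ generates $H^2(X,\ZZ)\cong\ZZ$. The boundary map $\pi_2(X)\to\pi_1(S^1)$ is evaluation of $e$, which is onto, so $Y$ is simply connected.

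If $n=6$, then $e^2$ spans $H^4(X,\QQ)$, and $e^3\neq0$ by Poincar\'e duality. By the Gysin sequence $Y$ is a rational homology $7$-sphere, and Proposition \ref{P:lift} contradicts $(*)$.

Therefore $n=4$. Integral Poincar\'e duality gives $H^*(X,\ZZ)=\ZZ[e]/(e^3)$. By the Gysin sequence $Y$ is an integral homology $5$-sphere, and so $Y\simeq\sph^5$.
\end{proof}

\subsection*{Proof of Theorem \ref{T:Bazaikin}}
Given a submersion $M\to X$ with $1\leq\dim X\leq7$, Propositions \ref{P:base} and \ref{P:lift} produce a bounded map $P\to\sph^5$. By \eqref{E:P} and Proposition \ref{P:degree}, the group $\pi_8(P)=0$ maps onto $\pi_8(\sph^5)=\ZZ_{24}$, which is absurd. \qed

\end{document}
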